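# Isomorphic duals do not determine spaces of polynomials: a solution of the Díaz–Dineen problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz and Dineen asked in 1998 whether Banach spaces with isomorphic duals have isomorphic spaces of $n$-homogeneous polynomials. We show that the answer is no. For every $\varepsilon>0$ there are spaces $X,Y$ with separable, $(1+\varepsilon)$-isomorphic duals such that $\mathcal P(^2X)$ contains $\ell_\infty$ while $\mathcal P(^2Y)$ is separable. A nonseparable pair, constructed in ZFC, is a counterexample in all degrees $n\ge2$ at once. In contrast, the answer is positive for isometric duals of spaces not containing $\ell_1$.

## 1. Introduction

Scalars are real or complex. We write $\mathcal P(^nX)$ for the Banach space of continuous scalar $n$-homogeneous polynomials on $X$. For complex $X$, we write $H_b(X)$ for the Fréchet space of entire functions that are bounded on bounded sets.

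**Problem (Díaz–Dineen [7]).** If $X^*$ and $Y^*$ are isomorphic, are $\mathcal P(^nX)$ and $\mathcal P(^nY)$ isomorphic?

### Previous results

Recall that $X$ is *regular* if every operator $X\to X^*$ is weakly compact, and *symmetrically regular* if every symmetric one is. The answer is known to be positive in the following cases.

- $X^*$ has the Schur and approximation properties (Díaz and Dineen [7]).
- One of the spaces is regular, or both are isomorphic to their squares (Cabello Sánchez, Castillo and García [3]).
- Both spaces are symmetrically regular (Lassalle and Zalduendo [9]).

With no hypothesis, the spaces of $n$-linear forms are isomorphic [3]. So are the spaces of integral polynomials, of extendible polynomials, and of polynomials weakly continuous on bounded sets [9]. Carando and Lassalle [5] obtained vector-valued versions, and Boyd and Miranda [2] recently treated a lattice version. To our knowledge, the original problem has remained open for every $n\geq 2$.

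### New results

Let $d$ denote the Banach–Mazur distance.

**Theorem A.** For every $\varepsilon>0$ there are Banach spaces $X,Y$ with separable duals such that $d(X^*,Y^*)\le1+\varepsilon$, the space $\mathcal P(^2X)$ contains $\ell_\infty$, and $\mathcal P(^2Y)$ is separable. Moreover, every symmetric operator $Y\to Y^*$ is compact, while $X$ is not symmetrically regular.

In particular, symmetric regularity is not determined by the isomorphism class of the dual.

**Theorem B.** For every $\varepsilon>0$ there are Banach spaces $X,Y$ with $d(X^*,Y^*)\le1+\varepsilon$ such that there is no bounded linear injection $\mathcal P(^nX)\to\mathcal P(^mY)$ for any $n\ge2$ and $m\ge1$. In the complex case there is no continuous linear injection $H_b(X)\to H_b(Y)$.

The last result shows that Theorem A is sharp: it fails for $\varepsilon=0$.

**Theorem C.** If $X^*$ and $Y^*$ are linearly isometric and $X$ contains no copy of $\ell_1$, then $\mathcal P(^nX)$ and $\mathcal P(^nY)$ are linearly isometric for all $n$. The same holds for $\mathcal Q(X)$ and $\mathcal Q(Y)$, for every maximal or minimal ideal $\mathcal Q$ of $n$-homogeneous polynomials.

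We do not decide whether Theorem C holds for spaces containing $\ell_1$.

### Method

The construction has some features in common with the method of Carando and Galicer [4], who follow Davie and Gamelin [6]. They study iterated ultrafilter limits through averages of inductively chosen operators. In the multilinear expansion of such an average, only a small proportion of the terms is uncontrolled. Here, iterated limits of operators give the isomorphism of the duals (Lemma 2.1). Inductively chosen averages define the norm, and a count of the uncontrolled terms gives the central estimate (7). Theorem C uses the main result of [4] directly.

The main ingredient is to take our operators to be multiplications by the generators of an exterior algebra. They exchange the even part, where the product is symmetric, with the odd part, where it is alternating. We build $X$ from the even part and $Y$ from the odd part. The coding technique of Maurey and Rosenthal [10] then removes the noncompact symmetric forms from $Y$ while keeping the alternating ones.

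### Conventions

We write $\operatorname{aco}$ for the absolutely convex hull. Let $D$ be an absolutely convex absorbing subset of a vector space $V$. The *Banach space generated by $D$* is the completion of $V$, modulo null vectors, under the gauge of $D$. Its continuous homogeneous polynomials are exactly the homogeneous polynomials on $V$ that are bounded on $D$, and their norm is the supremum of the modulus on $D$. The same applies to multilinear forms.

## 2. Even and odd parts

Let $\Lambda$ be the exterior algebra on generators $e_1,e_2,\dots$, so that $e_\alpha e_\beta=-e_\beta e_\alpha$. For a finite set $s=\{\alpha_1<\dots<\alpha_m\}\subset\mathbb N$ put $e_s=e_{\alpha_1}\cdots e_{\alpha_m}$, with $e_\emptyset=1$. These elements form a basis. We call $s$ even or odd according to the parity of $|s|$. Even elements of $\Lambda$ are central. Odd elements anticommute and have square zero.

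Let $\Lambda_p=\operatorname{span}\{e_s:s\subset[1,p]\}$. Define a linear functional $\phi$ on $\Lambda$ by $\phi(e_s)=1$ for all $s$. Then
$$\phi(ae_t)=\phi(a)\qquad(a\in\Lambda_p,\ t\subset(p,\infty)).\tag{1}$$

Given an infinite set $\Gamma$, let $V$ be the space of finitely supported families $u=(u_\gamma)_{\gamma\in\Gamma}$ of odd elements of $\Lambda$. For $a\in\Lambda$ put $ua=(u_\gamma a)_\gamma$, and let $a^\gamma$ be the family equal to $a$ at $\gamma$ and to $0$ elsewhere. A vector of $V$ is *rational* if its coordinates in the basis $(e_s^\gamma)$ have rational real and imaginary parts.

Define
$$[u,v]=\sum_{\gamma}|\phi(u_\gamma v_\gamma)|\qquad(u,v\in V).$$
This is symmetric and is a seminorm in each variable. For even $t$,
$$[ue_t,v]=[u,ve_t],\qquad [ue_t,u]=0.\tag{2}$$

For $0<\theta<1$, call $B\subset V$ *$\theta$-stable* if it is absolutely convex and absorbing, and $\theta^{|s|}Be_s\subset B$ for all even $s$. Such a set is also $\theta'$-stable for $0<\theta'<\theta$.

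**Lemma 2.1.** Let $D\subset V$ be $\theta$-stable, and let $Y$ be the space it generates. Assume:

1. $[\cdot,\cdot]$ is bounded on $D\times D$;
2. for some $\delta>0$, the vectors $\delta e_1^\gamma$ and $\delta e_3^\gamma$ lie in $D$ for all $\gamma$;
3. for each $u\in V$, we have $ue_\alpha e_\beta\to u$ weakly in $Y$ as $\beta>\alpha\to\infty$.

Let $X$ be generated by $E=\operatorname{aco}\{ue_\alpha:u\in D,\ \alpha\in\mathbb N\}$, considered in its linear span. Then $d(X^*,Y^*)\le\theta^{-2}$, and $\mathcal P(^nX)$ contains a copy of $\ell_\infty(\Gamma)$ for every $n\ge2$.

*Proof.* We have $De_\alpha\subset E$ and $Ee_\alpha\subset\theta^{-2}D$. Taking limits along a free ultrafilter on $\mathbb N$, define $S:X^*\to Y^*$ and $T:Y^*\to X^*$ by
$$(Sf)(u)=\lim_\alpha f(ue_\alpha),\qquad (Tg)(x)=\lim_\alpha g(xe_\alpha).$$
Then $\|S\|\le1$ and $\|T\|\le\theta^{-2}$. By assumption 3,
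$$(STg)(u)=\lim_\alpha\lim_\beta g(ue_\alpha e_\beta)=g(u).$$
Applying assumption 3 to the functional $u\mapsto f(ue_\nu)$, and using that $e_\alpha e_\beta$ is central, we get
$$(TSf)(ue_\nu)=\lim_\alpha\lim_\beta f(ue_\alpha e_\beta e_\nu)=f(ue_\nu).$$
Thus $T=S^{-1}$.

If $x=ue_\alpha$ and $x'=u'e_\beta$ with $u,u'\in D$, then $\sum_\gamma|\phi(x_\gamma x'_\gamma)|=[u,u'e_\alpha e_\beta]$. Hence this sum is bounded on $E\times E$. Fix $\gamma_0\in\Gamma$. In particular, $f_0(x)=\phi(x_{\gamma_0}e_3e_4)$ is a bounded functional on $X$. Therefore
$$P_a(x)=f_0(x)^{n-2}\sum_{\gamma\ne\gamma_0}a_\gamma\,\phi(x_\gamma x_\gamma)$$
defines a bounded operator $a\mapsto P_a$ from $\ell_\infty(\Gamma\setminus\{\gamma_0\})$ to $\mathcal P(^nX)$.

The vectors $(e_1e_2)^{\gamma_0}+(e_1e_2+e_3e_4)^\gamma$, $\gamma\neq\gamma_0$, are uniformly bounded by assumption 2. At these vectors $P_a$ takes the values $2a_\gamma$. So the operator is an embedding. ∎

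## 3. Removing symmetric forms

In Sections 3 and 4 we take $\Gamma=\mathbb N$.

Put $\psi_{\gamma,s}(u)=\phi(u_\gamma e_s)$ for all $\gamma$ and all finite $s$. A sequence in $V$ is *$\psi$-null* if every $\psi_{\gamma,s}$ tends to zero along it. For integers $p\ge0$ let
$$V_p=\{u\in V: u_\gamma\in\Lambda_p\text{ for all }\gamma,\ u_\gamma=0\text{ for }\gamma>p\},$$
$$N_p=\{u\in V:\psi_{\gamma,s}(u)=0\text{ for all }\gamma\le p,\ s\subset[1,p]\}.$$
Then $V_p$ has finite dimension, $N_p$ has finite codimension, and $N_0=V$.

For a nonempty integer interval $I=(p,q]$, an *$I$-block* is an element of $N_p\cap V_q$. A *block sequence* is a sequence of blocks with specified intervals $I_1<I_2<\cdots$. Zero blocks are allowed.

**Lemma 3.1.** Let $u$ be an $I$-block and $v$ an $H$-block, where $I\cap H=\emptyset$. If $t$ is even and misses $I\cup H$, then $[ue_t,v]=0$.

*Proof.* By symmetry assume $H<I=(p,q]$, so that $v\in V_p$. Let $t_-=t\cap[1,p]$. The remaining elements of $t$ exceed $q$, so (1) gives $\phi(u_\gamma v_\gamma e_t)=\phi(u_\gamma v_\gamma e_{t_-})$. For $\gamma>p$ this vanishes because $v_\gamma=0$. For $\gamma\le p$ it vanishes because $u\in N_p$ and $v_\gamma e_{t_-}\in\Lambda_p$. ∎

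For $B\subset V$ put $B^\circ=\{y\in V:[v,y]\le1\text{ for all }v\in B\}$.

**Definition.** A $\theta$-stable set $B$ is *$\theta$-admissible* if there are an infinite set $L\subset\mathbb N$ and an exponent $\kappa\ge1$ such that
$$\sum_{i=1}^k[v,y_i]\le\rho(k):=(\log k)^\kappa\tag{3}$$
whenever $k\in L$, $v\in B$, and $y_1,\dots,y_k$ is a block sequence in $B+k^{-1}B^\circ$.

Appending zeros shows that (3) also applies to block sequences of length less than $k$. Every vector is a $(0,q]$-block for some $q$, so (3) implies that $[\cdot,\cdot]$ is bounded on $B\times B$. To verify (3), it suffices to consider $v$ in a set whose absolutely convex hull is $B$.

**Lemma 3.2.** For $0<\theta<1$, the set $B=\operatorname{aco}\{\theta^{|s|}e_s^\gamma:s\text{ odd},\ \gamma\in\mathbb N\}$ is $\theta$-admissible.

*Proof.* Stability is clear. Let $v=\theta^{|s|}e_s^\gamma$, and let $y$ be a $(p,q]$-block whose interval misses $s\cup\{\gamma\}$. If $\gamma>q$, then $y_\gamma=0$. If $\gamma\le p$, then $\phi(y_\gamma e_s)=\phi(y_\gamma e_{s\cap[1,p]})=0$. In both cases $[v,y]=0$.

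So at most $\min(k,|s|+1)$ terms in (3) are nonzero, and each is at most $\theta^{|s|}+1/k$. Their sum is at most $1+\sup_m(m+1)\theta^m$, which is less than $\log k$ for large $k$. ∎

The next proposition is the main step.

**Proposition 3.3.** Let $B$ be $\theta$-admissible and $0<\theta'<\theta$. There is a $\theta'$-admissible set $B'\supset B$ with the following property. If $A$ is a symmetric bilinear form on $V$ that is bounded on $B'\times B'$, then $A(y_i,y_i)\to0$ for every $\psi$-null sequence $(y_i)$ in $B$.

*Proof.* Let $L,\kappa,\rho$ be as in (3). Put $\eta=\theta'/\theta<1$ and, for even $t$,
$$[u,v]_t=\theta^{|t|}[ue_t,v].$$
This bracket is symmetric, and by stability it also satisfies (3). The letter $C$ denotes constants depending only on $\eta$.

**Step 1: construction.** Take alternate terms of a sufficiently fast increasing sequence in $L$. This gives disjoint infinite sets $\mathcal K,L'\subset L$ such that, with $K,K'$ ranging over $\mathcal K$,
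$$\rho(K)\le K^{1/4},\qquad K<K'\Rightarrow K^{10}\le K',\qquad\sum_K K^{-1/10}\le1,$$
and such that for every $k\in L'$,
$$\log k\ge2,\qquad\sum_{K<k}K\le\log k,\qquad\sum_{K>k}K^{-1/10}\le\frac1k.\tag{4}$$

Consider the finite sequences of pairs (rational vector, interval), including the empty sequence. They form a countable set. Fix an injection $\sigma$ of this set into $\mathcal K$.

A *special sequence* is a finite block sequence $(b_a)$ of rational vectors of $B$, with intervals $(I_a)$, whose index set is divided into consecutive groups $G_1<\dots<G_m$ satisfying
$$K_j:=|G_j|=\sigma\big((b_a,I_a)_{a<\min G_j}\big).$$
The numbers $K_j$ are distinct. For $a\in G_j$ put $c_a=(jK_j)^{-1/2}$. For an interval $J$ of indices put $w_J=\sum_{a\in J}c_ab_a$. Define
$$B'=\operatorname{aco}\big(B\cup\{\theta'^{|s|}w_Je_s\}\big),$$
using all special sequences, all intervals $J$ and all even $s$. This set is $\theta'$-stable.

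By (3), for every $v\in B$ and every even $t$,
$$\sum_{a\in G_j}c_a[v,b_a]_t\le K_j^{-1/2}\rho(K_j)\le K_j^{-1/4}.\tag{5}$$

**Step 2: symmetric forms.** Suppose that $A$ and $(y_i)$ contradict the stated property. After passing to a subsequence and multiplying $A$ by a scalar, we may assume $\operatorname{Re}A(y_i,y_i)\ge5$ for all $i$.

We claim that for each $p$ there is a rational $b\in B\cap N_p$ with $\operatorname{Re}A(b,b)\ge1$. Let $\Pi$ be a finite-rank linear projection on $V$ with kernel $N_p$. Since $(y_i)$ is $\psi$-null, $\Pi y_i\to0$ in the finite-dimensional range of $\Pi$. So for large $i$, the vector $b=(y_i-\Pi y_i)/2$ has $B$-gauge less than $1$ and satisfies $\operatorname{Re}A(b,b)>1$. It lies in some $N_p\cap V_q$. Rational vectors are dense in that space, because it is defined by linear equations with integer coefficients. This proves the claim.

Now build a special sequence from such vectors, one at a time. At each step replace $b_a$ by $-b_a$ if necessary, so that $\operatorname{Re}A(\sum_{a'<a}c_{a'}b_{a'},b_a)\ge0$. After $m$ groups, the vector $w=\sum_ac_ab_a\in B'$ satisfies
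$$\operatorname{Re}A(w,w)\ge\sum_ac_a^2=\sum_{j\le m}\frac1j .$$
As $m$ is arbitrary, this contradicts the boundedness of $A$.

It remains to prove that $B'$ is admissible. Fix $k\in L'$.

**Step 3: pairing two special vectors.** Given a special sequence and an interval $J$, put
$$h(J)=\sum_{j:\,G_j\cap J\ne\emptyset}K_j^{-1/10}+\sum_{j\le k}\frac{|G_j\cap J|}{jK_j}+\frac1k .$$
If $J_1,\dots,J_k$ are disjoint, possibly empty, intervals, then $G_j$ meets at most $\min(K_j,k)$ of them. Hence (4) gives
$$\sum_{i\le k}h(J_i)\le(\log k+1)+(\log k+1)+1\le4\log k.\tag{6}$$

We claim that for any second special sequence, written with primes, any interval $J'$ and any even $t$,
$$[w_J,w'_{J'}]_t\le C(1+|t|)\rho(k)h(J).\tag{7}$$
Write $z_j=w_{J\cap G_j}$ and $z'_l=w'_{J'\cap G'_l}$. The left side of (7) is at most $\sum_{j,l}[z_j,z'_l]_t$.

*Terms with $K_j\ne K'_l$.* Let $K<K'$ be these two numbers in increasing order. Apply (5) to the longer group and the triangle inequality to the shorter one. This gives
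$$[z_j,z'_l]_t\le K^{1/2}K'^{-1/4}\le K'^{-1/5}\le(K_jK'_l)^{-1/10}.$$
Since $z_j=0$ when $G_j$ misses $J$, these terms have sum at most $h(J)$.

*Terms with $K_j=K'_l$.* Since $\sigma$ is injective, the parts of the two sequences preceding $G_j$ and $G'_l$ coincide. The division into groups is determined by $\sigma$, so $j=l$.

Let $j_0$ be the largest index with $K_{j_0}=K'_{j_0}$. For $j<j_0$, the two sequences have the same $j$th group. Unless this group contains an endpoint of $J$ or $J'$, each of $z_j,z'_j$ is either zero or the full sum over the group. In that case $[z_j,z'_j]_t=0$ by (2). So at most five terms remain.

Consider one of them, with $G_j\cap J\neq\emptyset$, and put $K=K_j$. Then
$$[z_j,z'_j]_t\le\frac1{jK}\sum_{a\in G_j\cap J}\ \sum_{a'\in G'_j}[b_a,b'_{a'}]_t .$$
At most $|t|$ rows $a$ and at most $|t|$ columns $a'$ have an interval meeting $t$. Each row and each column has sum at most $\rho(K)$. These rows and columns therefore contribute at most $2|t|K^{-3/4}\le2|t|h(J)$.

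By Lemma 3.1, every other entry vanishes unless $I_a\cap I'_{a'}\ne\emptyset$. There are at most $2K$ such pairs, because one of two intersecting intervals contains the first point of the other. Suppose row $a$ contains $n_a$ of them. Splitting these into sets of size at most $k$ and using (3) bounds their sum by $\rho(k)(1+n_a/k)$. The total contribution is thus at most
$$\rho(k)\Big(\frac{|G_j\cap J|}{jK}+\frac2k\Big)\le3\rho(k)h(J).$$
In the last inequality we used that the first fraction is at most $1/k$ when $j>k$. This proves (7).

We deduce that
$$[\theta'^{|s|}w_Je_s,\,y]\le\frac{C\rho(k)h(J)}{1+|s|}+\frac1k\qquad\big(y\in B'+k^{-1}(B')^\circ\big).\tag{8}$$
Indeed, the component of $y$ in $k^{-1}(B')^\circ$ contributes at most $1/k$. It remains to bound the contribution of a generator $y$ of $B'$ by the first term.

- If $y\in B$, then (5) bounds the left side by $\eta^{|s|}h(J)$.
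- If $y=\theta'^{|s'|}w'_{J'}e_{s'}$, then the left side is zero when $s\cap s'\neq\emptyset$. Otherwise it equals $\eta^{|t|}[w_J,w'_{J'}]_t$ with $t=s\cup s'$, and (7) applies.

Since $\sup_m(1+m)^2\eta^m<\infty$, both cases give (8).

**Step 4: admissibility.** Let $y_1,\dots,y_k$ be a block sequence in $B'+k^{-1}(B')^\circ$, with intervals $H_1<\dots<H_k$.

Split a generator $\theta'^{|s|}w_Je_s$ into the groups with $K_j<k$ and those with $K_j>k$. By (4) and stability, the first part lies in $(\log k)B$. By (4) and (5), the second lies in $k^{-1}B^\circ$. Since $(B')^\circ\subset B^\circ$ and $\log k\ge2$, it follows that
$$B'+k^{-1}(B')^\circ\subset(\log k)(B+k^{-1}B^\circ).$$
Therefore
$$\sum_i[v,y_i]\le\rho(k)\log k\qquad(v\in B).\tag{9}$$

Now let $v=\theta'^{|s|}w_Je_s$. At most $\min(|s|,k)$ of the intervals $H_i$ meet $s$. By (8) and (6), the corresponding terms $[v,y_i]$ have sum at most $C\rho(k)\log k$.

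Call $a\in J$ *bad* if $I_a$ meets $s$, or if $I_a$ meets some $H_i$ without being contained in it. In the second case $I_a$ contains an endpoint of $H_i$. So there are at most $|s|+2k$ bad indices. In a group with $K_j>k$ we have $c_a\le1/k$, and hence (4) gives
$$\sum_{a\text{ bad}}c_a\le\log k+|s|+2.$$
Since $\theta'^{|s|}b_ae_s\in\eta^{|s|}B$, we obtain
$$v_0:=\theta'^{|s|}\sum_{a\text{ bad}}c_ab_ae_s\in C(\log k)B.$$

Suppose $H_i$ misses $s$, and put $J_i=\{a\in J:I_a\subset H_i\}$. These sets are disjoint intervals containing no bad index. If $a\in J\setminus J_i$ is not bad, then $[b_ae_s,y_i]=0$ by Lemma 3.1. Hence
$$[v,y_i]\le[v_0,y_i]+[\theta'^{|s|}w_{J_i}e_s,y_i].$$
Sum the first terms using (9), and the second terms using (8) and (6). Altogether,
$$\sum_{i\le k}[v,y_i]\le C\rho(k)(\log k)^2.$$
Since $\log k\ge2$, the right side is at most $(\log k)^{\kappa'}$ for some $\kappa'$ independent of $k$. Together with (9), this proves that $B'$ is $\theta'$-admissible, with the set $L'$. ∎

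## 4. Proof of Theorem A

Let $\theta=(1+\varepsilon)^{-1/2}$ and choose $1>\theta_0>\theta_1>\dots>\theta$. Start with the set $B_0$ of Lemma 3.2 for $\theta_0$. Repeated use of Proposition 3.3 gives $\theta_r$-admissible sets $B_r$ with $B_{r+1}=B_r'$.

Let $M_r\ge1$ bound $[\cdot,\cdot]$ on $B_r\times B_r$, and put $\delta_r=2^{-r-1}/M_r$. Define
$$D=\Big\{\sum_{r\ge0}\delta_rb_r:\ b_r\in B_r,\text{ with finitely many }b_r\ne0\Big\}.$$
Let $D_{>R}$ be defined in the same way using only indices $r>R$. Then $D\subset B_R+D_{>R}$.

The set $D$ is $\theta$-stable. Since $[\cdot,\cdot]\le M_rM_{r'}$ on $B_r\times B_{r'}$, we have $[\cdot,\cdot]\le1$ on $D\times D$. Let $Y$ be the space generated by $D$. Each $B_r$ is bounded in $Y$.

In (a)–(c) below, $A$ is any bounded symmetric bilinear form on $Y$.

**(a) Every $\psi$-null sequence in a multiple of $B_r$ is weakly null in $Y$. Every sequence in $B_r$ has a weakly Cauchy subsequence.**

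For the first assertion, apply Proposition 3.3 to the form $g(u)g(v)$, where $g\in Y^*$.

For the second, note that each $\psi_{\gamma,s}$ is bounded on $B_r$. For odd $s$ we have $|\psi_{\gamma,s}(u)|=[u,e_s^\gamma]\le\theta_0^{-|s|}M_r$. For even $s$, (1) gives $\psi_{\gamma,s}(u)=\psi_{\gamma,s\cup\{\alpha\}}(u)$ for large $\alpha$, so the odd case applies. By diagonalization, every sequence in $B_r$ has a subsequence along which all $\psi_{\gamma,s}$ converge. The difference of any two further subsequences is $\psi$-null, hence weakly null. So the subsequence is weakly Cauchy.

**(b) If $(x_i)$ and $(y_i)$ lie in a multiple of $B_r$ and $(y_i)$ is $\psi$-null, then $A(x_i,y_i)\to0$.**

If $(x_i)$ is also $\psi$-null, this follows from Proposition 3.3 by polarization. In general, suppose (b) fails. Passing to a subsequence, we may assume that $|A(x_i,y_i)|$ is bounded away from $0$ and that all $\psi_{\gamma,s}(x_i)$ converge. By (a), there are $i_1<i_2<\cdots$ with $A(x_m,y_{i_m})\to0$. The sequence $x_{i_m}-x_m$ is $\psi$-null, so also $A(x_{i_m}-x_m,y_{i_m})\to0$. Adding gives a contradiction.

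**(c) $\sup\{|A(u,v)|:u\in D,\ v\in D_{>R}\}\to0$ as $R\to\infty$.**

Let $v_1,v_2,\ldots\in D$ have representations that use pairwise disjoint sets of indices $r$. Then every finite sum $\sum\lambda_jv_j$ with $|\lambda_j|\le1$ lies in $D$. This has two consequences.

First, averaging over signs gives $|\sum_{j\in F}A(v_j,v_j)|\le\|A\|$ for every finite $F$. Hence $A(v_j,v_j)\to0$.

Second, $u\mapsto(A(u,v_j))_j$ is a bounded operator $Y\to\ell_1$. By (a) and Schur's theorem, it maps each $B_R$ to a relatively compact set. Hence $\sup_{u\in B_R}|A(u,v_j)|\to0$ as $j\to\infty$.

These conclusions hold for every such sequence $(v_j)$. The first, with polarization, shows that $\sup|A|$ over $D_{>R}\times D_{>R}$ tends to $0$ as $R\to\infty$. The second shows that, for fixed $R$, $\sup|A|$ over $B_R\times D_{>R'}$ tends to $0$ as $R'\to\infty$. Since $D\subset B_R+D_{>R}$, assertion (c) follows.

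**Separability of $\mathcal P(^2Y)$.** Let $\Omega$ be the set of finitely supported $b=(b_r)\in\prod_rB_r$. Give it the uniformity generated by the countably many bounded functions $b\mapsto\psi_{\gamma,s}(b_r)$. Its Hausdorff completion $\widehat\Omega$ is compact and metrizable.

Let $P(u)=A(u,u)$. By (b) and the identity $P(x)-P(y)=A(x+y,x-y)$, each function $b\mapsto P(\sum_{r\le R}\delta_rb_r)$ is uniformly continuous on $\Omega$. By (c), these functions converge uniformly to $b\mapsto P(\sum_r\delta_rb_r)$, whose supremum norm is $\|P\|$. Thus $\mathcal P(^2Y)$ embeds isometrically in the separable space $C(\widehat\Omega)$.

The dual $Y^*$ is also separable, since multiplication by a fixed nonzero functional embeds it in $\mathcal P(^2Y)$.

**The space $X$.** Assumptions 1 and 2 of Lemma 2.1 hold. To check assumption 3, let $u\in V$ and $\beta_i>\alpha_i\to\infty$. The vectors $ue_{\alpha_i}e_{\beta_i}-u$ lie in a fixed multiple of $B_0$. They form a $\psi$-null sequence, because (1) gives
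$$\phi(u_\gamma e_{\alpha_i}e_{\beta_i}e_s)=\phi(u_\gamma e_se_{\alpha_i}e_{\beta_i})=\phi(u_\gamma e_s)$$
for large $i$. By (a), they tend to zero weakly. Lemma 2.1 now provides $X$ with $d(X^*,Y^*)\le1+\varepsilon$ such that $\mathcal P(^2X)$ contains $\ell_\infty$.

**Regularity.** By (b) and (c), the operator $Y\to Y^*$ associated with $A$ sends $\psi$-null sequences in $2B_r$ to norm-null sequences. By the diagonal argument in (a), it maps each $B_r$ to a relatively compact set. By (c), it is compact.

On $X$, consider the bounded symmetric form $(x,x')\mapsto\phi(x_1x'_1)$. On the bounded sequences $(e_1e_\alpha)^1$ and $(e_3e_\beta)^1$, it takes the value $-1$ if $3<\alpha<\beta$ and the value $1$ if $3<\beta<\alpha$. The two iterated limits differ, so the associated operator is not weakly compact. ∎

## 5. Proof of Theorem B

We use two published theorems of ZFC.

**Shelah's colouring theorem** [13, Theorem 1.1]. There is a map $c:[\omega_2]^2\to\omega_2$ with the following property. For every family of $\aleph_2$ pairwise disjoint nonempty finite subsets of $\omega_2$ and every $\zeta<\omega_2$, there are distinct members $F,F'$ such that $c\{\xi,\xi'\}=\zeta$ for all $\xi\in F$ and $\xi'\in F'$.

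**Rosenthal's lemma** [11, Lemma 1.1]. Let $N$ be an infinite set and $(\mu_\nu)_{\nu\in N}$ a bounded family of finitely additive measures on all subsets of $N$. There is $N'\subset N$ of the same cardinality as $N$ such that $|\mu_\nu|(N'\setminus\{\nu\})<1/2$ for all $\nu\in N'$.

### The spaces

Take $\Gamma=\omega_2\times\mathbb N$. Then $V$ is the direct sum of copies $V^{(\xi)}$, $\xi<\omega_2$, of the vector space used in Section 4. Let $D^{(\xi)}\subset V^{(\xi)}$ be the corresponding copy of $D$, and put $B=\operatorname{aco}\bigcup_\xi D^{(\xi)}$. This set is $\theta$-stable. Supports of vectors are taken in $\omega_2$, and $\pi_\zeta$ denotes the algebraic projection onto the coordinates $\xi<\zeta$.

Write again $[u,v]_t=\theta^{|t|}[ue_t,v]$. If $w$ is a finite sum of disjointly supported elements of $B$, then each component of $w$ lies in the corresponding $D^{(\xi)}$. Hence, for such $w$,
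$$[b,w]_t\le1\qquad(b\in B,\ t\text{ even}).\tag{10}$$

Fix an injection $\sigma$ from the finite sequences of rational vectors into $\omega_2$. Call $(b_1,\dots,b_\ell)$ *coded* if its terms are nonzero, disjointly supported rational vectors of $B$, and
$$c\{\xi,\xi'\}=\sigma(b_1,\dots,b_{i-1})\qquad(i<j,\ \xi\in\operatorname{supp}b_i,\ \xi'\in\operatorname{supp}b_j).$$

**Lemma 5.1.** Every family of $\aleph_2$ nonzero, disjointly supported rational vectors of $B$ contains coded sequences of every finite length.

*Proof.* Given a colour $\zeta$, call two members neighbours if $c$ is constantly $\zeta$ between their supports. Some member has $\aleph_2$ neighbours. Otherwise, transfinite recursion would give $\aleph_2$ members of which no two are neighbours, contrary to Shelah's theorem.

Choose such a member $b_1$ for the colour $\sigma(\emptyset)$, and pass to the family of its neighbours. In that family choose $b_2$ for the colour $\sigma(b_1)$, and continue in the same way. ∎

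**Lemma 5.2.** If $w=\sum b_i$ and $w'=\sum b'_i$ are sums of coded sequences, then $[w,w']_t\le4$ for all even $t$.

*Proof.* Let $m$ be the length of the longest common initial segment of the two sequences. By (2) and disjointness of supports, deleting this segment from both sums does not change $[w,w']_t$.

Consider the pairs $(i,i')$ with $i,i'\ge m+2$ for which $\operatorname{supp}b_i$ meets $\operatorname{supp}b'_{i'}$. Suppose that $(i,i')$ and $(j,j')$ are two such pairs with $i\ne j$ and $i'\ne j'$. Take one point in each of the two intersections and compute their colour in both sequences. This gives
$$\sigma(b_1,\dots,b_{\min(i,j)-1})=\sigma(b'_1,\dots,b'_{\min(i',j')-1}),$$
which contradicts the maximality of $m$.

So all these pairs lie in the union of one row and one column. After also deleting $b_{m+1}$, $b'_{m+1}$ (when present) and at most one further term from each sum, the remaining sums have disjoint supports. By (10), each of these at most four deleted terms contributes at most $1$. ∎

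Let $Y$ be the space generated by
$$\operatorname{aco}\big(B\cup\{\theta^{|s|}we_s:\ w\text{ is the sum of a coded sequence},\ s\text{ is even}\}\big).$$
This set is $\theta$-stable. It satisfies assumption 1 of Lemma 2.1 by (10) and Lemma 5.2. It satisfies assumptions 2 and 3 because it contains every $D^{(\xi)}$. We obtain a space $X$ with $d(X^*,Y^*)\le1+\varepsilon$ such that $\mathcal P(^nX)$ contains $\ell_\infty(\omega_2)$ for all $n\ge2$.

### Polynomials on $Y$

**Lemma 5.3.** For every $P\in\mathcal P(^nY)$, we have $P=P\circ\pi_\zeta$ on $V$ for all sufficiently large $\zeta<\omega_2$.

*Proof.* It suffices to find one such $\zeta$. We use induction on $n$. Call $\zeta$ a *cut* if
$$P(u)=P(\pi_\zeta u)+P(u-\pi_\zeta u)\qquad(u\in V).$$

We first show that there are arbitrarily large cuts. For $n=1$, every ordinal is a cut. For $n\ge2$, let $A$ be the symmetric $n$-linear form of $P$. Apply the inductive hypothesis to the polynomials $x\mapsto A(v,x,\dots,x)$, and polarize. Since $\dim\pi_\zeta V\le\aleph_1$, for each $\zeta$ there is $\zeta'\in(\zeta,\omega_2)$ such that $A(v,u,\cdot,\dots,\cdot)=0$ whenever $v\in\pi_\zeta V$ and $\pi_{\zeta'}u=0$. As supports are finite, the supremum of $\zeta,\zeta',\zeta'',\dots$ is a cut.

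If $P$ vanishes on $\ker\pi_\zeta$ for some cut $\zeta$, we are done. Otherwise, choose recursively $\aleph_2$ rational vectors $b\in B$ with $P(b)\ne0$ whose supports are separated by cuts. After thinning out and multiplying $P$ by a scalar, we may assume $\operatorname{Re}P(b)\ge1$ for all of them.

By Lemma 5.1, this family contains a coded sequence of any length $\ell$. Its sum $w$ has $\|w\|\le1$, while $\operatorname{Re}P(w)=\sum_i\operatorname{Re}P(b_i)\ge\ell$. This is impossible for large $\ell$. ∎

Let $\mathcal F$ be $\mathcal P(^mY)$ or, in the complex case, $H_b(Y)$. Every $f\in\mathcal F$ satisfies $f=f\circ\pi_\zeta$ on $V$ for large $\zeta$. For $H_b(Y)$ this follows by applying Lemma 5.3 to the countably many Taylor coefficients. To prove Theorem B, it suffices to show that there is no continuous linear injection $T:\ell_\infty(\omega_2)\to\mathcal F$.

Suppose $T$ exists, and let $1_\iota$ denote the unit vectors of $\ell_\infty(\omega_2)$. For each $u\in V$, the bounded functional $a\mapsto(Ta)(u)$ is nonzero on only countably many $1_\iota$. Each $\pi_\nu V$ contains at most $\aleph_1$ rational vectors. Hence all but at most $\aleph_1$ of the functions $T1_\iota$ vanish on $\pi_\nu V$.

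Choose distinct indices $\iota_\nu$, $\nu<\omega_2$, such that $T1_{\iota_\nu}$ vanishes on $\pi_\nu V$. By injectivity there is $u_\nu\in V$ with $(T1_{\iota_\nu})(u_\nu)\ne0$. Define bounded functionals on $\ell_\infty(\omega_2)$ by
$$\mu_\nu(a)=\frac{(Ta)(u_\nu)-(Ta)(\pi_\nu u_\nu)}{(T1_{\iota_\nu})(u_\nu)}.$$
Then $\mu_\nu(1_{\iota_\nu})=1$. Moreover, for each fixed $a$ we have $\mu_\nu(a)=0$ for all large $\nu$.

Some $\aleph_2$ of the $\mu_\nu$ have a common norm bound. Regard them as finitely additive measures. Rosenthal's lemma gives $N'\subset\omega_2$ of size $\aleph_2$ such that the indicator $a$ of $\{\iota_\nu:\nu\in N'\}$ satisfies $|\mu_\nu(a)|\ge1/2$ for all $\nu\in N'$. This is a contradiction. ∎

## 6. Proof of Theorem C

We use two known results.

- If $X$ contains no copy of $\ell_1$, then the restriction of each $x^{**}\in X^{**}$ to any nonempty weak\*-compact subset of $X^*$ has a point of weak\* continuity (Saab and Saab [12]).
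- The Aron–Berner extension [1] maps $\mathcal Q(X)$ isometrically into $\mathcal Q(X^{**})$ for every maximal or minimal ideal $\mathcal Q$ (Carando and Galicer [4]). This includes the ideal of all continuous $n$-homogeneous polynomials [6].

The use of points of continuity to compare preduals goes back to Godefroy; see [8].

Identify $X^*=Y^*=Z$ isometrically. Then $X,Y\subset Z^*$, and the unit balls of $X$ and $Y$ are both weak\* dense in the unit ball $B_{Z^*}$.

Consider bounded multilinear forms on products in which each factor is $X$ or $Y$. Define an operation $U_j$ on such forms as follows. Freeze all variables except the $j$th, regard the resulting functional as an element of $Z$, and evaluate it on the other predual. Thus $U_j$ switches the $j$th factor between $X$ and $Y$, and $U_j^2$ is the identity.

**The operations $U_j$ commute.** By freezing the other variables, it suffices to treat bilinear forms. Let $A$ be a form on $X\times X$, and define $T:X\to Z$ by $Tx=A(x,\cdot)$. Fix $y\in Y$, and put
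$$F(z^*)=\langle T^*z^*,y\rangle\qquad(z^*\in Z^*).$$
Let $z_X,z_Y\in Z$ represent the restrictions of $F$ to $X$ and to $Y$. The definitions give
$$U_2U_1A(y,y')=\langle z_X,y'\rangle,\qquad U_1U_2A(y,y')=\langle z_Y,y'\rangle\qquad(y'\in Y).$$

Let $O$ be a nonempty relatively weak\*-open subset of $B_{Z^*}$. The element $y\in X^{**}$ has a point of continuity on the $\sigma(Z,X)$-closure of $T^*O$. Pulling back a small neighbourhood of this point gives a nonempty open subset of $O$ on which $F$ has arbitrarily small oscillation. By Baire's theorem, the points of weak\* continuity of $F|_{B_{Z^*}}$ are dense.

At each such point $z^*$, density of the two unit balls gives $\langle z_X,z^*\rangle=F(z^*)=\langle z_Y,z^*\rangle$. Hence $z_X=z_Y$.

So $H=(U_1U_2)^2$ fixes every form on $X\times X$. Since $U_jHU_j=H^{-1}$, the set of forms fixed by $H$ is invariant under $U_1$ and $U_2$. It therefore contains the forms on all four products, and $U_1U_2=U_2U_1$.

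**Conclusion.** The operation $U_1\cdots U_n$ does not depend on the order of its factors. Hence it preserves symmetry and is its own inverse. It thus gives mutually inverse linear maps between $\mathcal P(^nX)$ and $\mathcal P(^nY)$.

Each of these maps is the Aron–Berner extension to $Z^*$, followed by restriction to the other predual. By [4] and the ideal property, both are contractions for the norm of $\mathcal Q$. They are therefore isometries between $\mathcal Q(X)$ and $\mathcal Q(Y)$. ∎
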